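\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\va}{{\vec{a}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sign}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\title{\bf A short proof of the diamagnetic inequality\\
for the Dirichlet-to-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a second order elliptic operator with real bounded measurable
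coefficients, not necessarily symmetric, on a bounded Lipschitz domain.
Ter Elst and Ouhabaz proved that its Dirichlet-to-Neumann semigroup dominates
the corresponding magnetic semigroup. We give a short direct proof, in which
the solutions of two Robin problems are compared by means of a test function.
It uses no invariance or domination criterion and no semigroup in the interior
of the domain. The accretivity assumption of the original theorem is not needed.
\end{abstract}

\section{Introduction}

For a real vector potential $\va$ on $\R^d$, the magnetic Laplacian
$H(\va) = (\nabla - i\va)^*(\nabla - i\va)$ obeys the diamagnetic inequality
$|e^{-tH(\va)} f| \le e^{t\Delta}|f|$. Its analytic proof goes back to Kato
\cite{Kat}, Hess, Schrader and Uhlenbrock \cite{HSU} and Simon \cite{Sim}.
Neumann boundary conditions on general domains are treated in \cite{HS}.

Ter Elst and Ouhabaz found a counterpart on the boundary $\Gamma$ of a bounded
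Lipschitz domain $\Omega$. Let $\cn(\va)$ be the Dirichlet-to-Neumann operator of
\[
 -\sum_{k,l=1}^d D_k (c_{kl} \, D_l)
 + \sum_{k=1}^d \big( b_k \, D_k - D_k (c_k \, \cdot) \big) + a_0 ,
 \qquad D_k = \partial_k - i a_k ,
\]
where all coefficients are real and bounded. Let $S_\va$ be the semigroup
generated by $-\cn(\va)$, and write $\cn$ and $S$ if $\va = 0$. Their result,
\cite{EO} Theorem~6.1, is that
\[
 |S_\va(t) \varphi| \le S(t) |\varphi|
 \qquad (t \ge 0, \ \varphi \in L_2(\Gamma))
\]
whenever the non-magnetic form is accretive and $\Tr$-elliptic. The purpose of
this note is to give a short proof. It requires only $\Tr$-ellipticity. As a
consequence, $S$ is positive as soon as the form is strictly positive on
$W^{1,2}_0(\Omega)$, which was left open for non-symmetric forms in the
introduction of \cite{EO}.

The proof in \cite{EO}, the only earlier one that we know, has two parts. First
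the diamagnetic inequality is established for the Neumann semigroups on
$L_2(\Omega)$, using the positivity and domination criteria of \cite{Ouh1},
\cite{Ouh2} and the ideal property of form domains. Then it is transferred to
$L_2(\Gamma)$. This takes a form on a product space, the formula for the
projection onto the convex set $\{(u,v) : |u| \le v\}$, and the invariance
criteria of \cite{Ouh1} and \cite{AE}.

None of these tools is needed if one starts from the resolvents. Those of
$\cn(\va)$ and $\cn$ are given by the traces of the solutions $u$ and $v$ of two
Robin problems. A Robin problem admits every element of $W^{1,2}(\Omega)$ as a
test function, so harmonic liftings play no role. We test with a regularisation
of $(|u|-v)^+ \sgn u$, obtain $|u| \le v$ on $\Omega$, and conclude with Euler's
formula.

The underlying ideas are classical. Regularising the sign is due to Kato
\cite{Kat}, and passing from Kato's inequality to semigroups through resolvents
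is the method of \cite{HSU} and \cite{Sim}; see also \cite{HS}. Testing with a
positive part is the usual proof of the weak maximum principle. The function
$(|u|-v)^+ \sgn u$ is implicit in the projection formula of \cite{Ouh1}.
What we add is the direct application of these ideas to the Robin problems,
together with a short way of doing the computation. The entire proof is in
Sections~\ref{Skato} and~\ref{Sdiam}.

\section{Background material} \label{Sback}

We fix the notation and list the facts that are used without proof.
Throughout, $\Omega \subset \R^d$ is a bounded Lipschitz domain with boundary
$\Gamma$. We write $V = W^{1,2}(\Omega,\C)$, denote by
$\Tr \colon V \to L_2(\Gamma)$ the trace and by $(\cdot,\cdot)_\Gamma$ the inner
product of $L_2(\Gamma)$. We need the chain and product rules in the following
form.
\begin{itemize}
\item[(a)]
Let $u \in V$ and write $u = s\,|u|$ with $s$ measurable and $|s| = 1$. Then
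$|u| \in V$, with $\nabla |u| = \RRe(\bar s \, \nabla u)$ and
$\Tr |u| = |\Tr u|$. Moreover, $(|u|+\eps)^{-1} \in V$ for all $\eps > 0$.
If $f \in V$ is real, then $f^+ \in V$, with
$\nabla f^+ = \mathbf{1}_{\{f>0\}} \nabla f$ and $\Tr(f^+) = (\Tr f)^+$.
\item[(b)]
If $u,w \in V$, then $uw \in W^{1,1}(\Omega)$, with
$\nabla(uw) = u \nabla w + w \nabla u$ and $\Tr(uw) = \Tr u \, \Tr w$.
\end{itemize}
See \cite{GT} Sections~7.3 and 7.4 and \cite{LL} Theorem~6.17. The formulas for
the traces follow by approximation with elements of $C^\infty(\overline\Omega)$.

Let $c_{kl}, b_k, c_k, a_0, a_k \in L_\infty(\Omega,\R)$ for
$k,l \in \{1,\ldots,d\}$. We always assume that $C = (c_{kl})$ is elliptic: for
some $\mu > 0$ one has $\RRe \langle C\xi,\xi\rangle \ge \mu\,|\xi|^2$ almost
everywhere, for all $\xi \in \C^d$. Put $\va = (a_1,\ldots,a_d)$ and
$D = \nabla - i\va$. For $u,w \in V$ define
\begin{align*}
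 \fa_\va(u,w)
 &= \int_\Omega \Big( \sum_{k,l=1}^d c_{kl} \, (D_l u) \, \overline{D_k w}
    + \sum_{k=1}^d \big( b_k \, (D_k u) \, \overline{w}
         + c_k \, u \, \overline{D_k w} \big)
    + a_0 \, u \, \overline{w} \Big) \\
 &= \int_\Omega \Big\langle M \binom{Du}{u}, \binom{Dw}{w} \Big\rangle ,
 \qquad \text{where } M = \begin{pmatrix} C & c \\ b^T & a_0 \end{pmatrix} .
\end{align*}
Here $b = (b_k)$ and $c = (c_k)$, so $M$ is a real matrix of size $d+1$.
For $\lambda \in \R$ the {\bf Robin form} is
\[
 \fa^\lambda_\va(u,w) = \fa_\va(u,w) + \lambda \, (\Tr u, \Tr w)_\Gamma .
\]
If $\va = 0$ we write $\fa$ and $\fa^\lambda$. All these forms are continuous
on $V$. Since $\fa_\va(u,u)$ differs from
$\int_\Omega \langle C\nabla u,\nabla u\rangle$ by at most a multiple of
$\|u\|_V \|u\|_{L_2(\Omega)}$, there is a $K > 0$ such that
\begin{equation} \label{garding}
 \RRe \fa_\va(u,u) + K \, \|u\|_{L_2(\Omega)}^2 \ge \tfrac{\mu}{2} \, \|u\|_V^2
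 \qquad (u \in V).
\end{equation}

The form $\fa^\lambda_\va$ is {\bf coercive} if there is a $\delta > 0$ such that
$\RRe \fa^\lambda_\va(u,u) \ge \delta \, \|u\|_V^2$ for all $u \in V$. If this
holds for one $\lambda$, and hence for all larger ones, then $\fa_\va$ is called
{\bf $\Tr$-elliptic}. In that case the {\bf Dirichlet-to-Neumann operator} is
defined as follows: $\varphi$ is in the domain of $\cn(\va)$ and
$\cn(\va)\varphi = \psi$ if and only if some $u \in V$ satisfies
$\Tr u = \varphi$ and $\fa_\va(u,w) = (\psi,\Tr w)_\Gamma$ for all $w \in V$.
By \cite{AE} Theorem~2.1 this operator is well defined and $-\cn(\va)$ generates
a $C_0$-semigroup $S_\va$ on $L_2(\Gamma)$.

If $\fa^\lambda_\va$ is coercive and $\varphi \in L_2(\Gamma)$, then the
Lax--Milgram lemma gives a unique $u \in V$ with
$\fa^\lambda_\va(u,w) = (\varphi,\Tr w)_\Gamma$ for all $w \in V$. By the
definition of $\cn(\va)$,
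\begin{equation} \label{resolvent}
 (\lambda + \cn(\va))^{-1} \varphi = \Tr u .
\end{equation}
Finally, like every $C_0$-semigroup, $S_\va$ is given by Euler's formula
\begin{equation} \label{euler}
 S_\va(t) \varphi
 = \lim_{n\to\infty} \big( I + \tfrac{t}{n} \, \cn(\va) \big)^{-n} \varphi
 \qquad (t > 0, \ \varphi \in L_2(\Gamma)),
\end{equation}
see \cite{Paz} Theorem~1.8.3.

\section{Kato's inequality and the maximum principle} \label{Skato}

The first lemma is a form version of Kato's inequality. For $\lambda = 0$ it is
a case of the inequality computed in the proof of \cite{EO} Proposition~6.2.
Removing the phase of $u$ before taking real parts deals with all terms of the
form at once.

\begin{lemma} \label{kato}
Let $\lambda \in \R$ and let $u,h \in V$ be such that $h \ge 0$ and $hu \in V$.
Then
\[
 \fa^\lambda(|u|, h\,|u|) \le \RRe \fa^\lambda_\va(u, hu) .
\]
\end{lemma}

\begin{proof}
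Note that $h\,|u| = |hu| \in V$. Write $u = s\,|u|$ as in (a) and put
$\xi = \IIm(\bar s \, Du)$. Since $\va$ is real,
$\RRe(\bar s \, Du) = \nabla|u|$. Also $D(hu) = h \, Du + u \, \nabla h$. Hence
\[
 \bar s \binom{Du}{u} = \binom{\nabla|u|}{|u|} + i \binom{\xi}{0}
 \quad \text{and} \quad
 \bar s \binom{D(hu)}{hu} = \binom{\nabla(h\,|u|)}{h\,|u|} + i \binom{h\,\xi}{0} .
\]
Because $|s| = 1$ and $M$ is real, it follows that
\[
 \RRe \fa_\va(u,hu)
 = \fa(|u|, h\,|u|) + \int_\Omega h \, \langle C\xi,\xi \rangle
 \ge \fa(|u|, h\,|u|) .
\]
The two boundary terms are both equal to
$\lambda \int_\Gamma (\Tr h) \, |\Tr u|^2$.
\end{proof}

\begin{lemma} \label{maxp}
Let $\lambda \ge 0$ and suppose that $\fa^\lambda$ is coercive.
\begin{itemize}
\item[\rm (i)] The form $\fa^\lambda_\va$ is coercive.
\item[\rm (ii)] If $f \in V$ is real and $\fa^\lambda(f,f^+) \le 0$, then $f \le 0$.
\end{itemize}
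\end{lemma}

\begin{proof}
(i). Lemma~\ref{kato} with $h = 1$ gives
$\RRe \fa^\lambda_\va(u,u) \ge \fa^\lambda(|u|,|u|)
\ge \delta \, \|u\|_{L_2(\Omega)}^2$. Together with (\ref{garding}) this yields
$(1 + K/\delta) \RRe \fa^\lambda_\va(u,u) \ge \frac{\mu}{2} \, \|u\|_V^2$.

(ii). By (a) one has $\fa^\lambda(f^+,f^+) = \fa^\lambda(f,f^+) \le 0$, so
$f^+ = 0$.
\end{proof}

\section{The diamagnetic inequality} \label{Sdiam}

The following theorem is \cite{EO} Theorem~6.1 without the assumption that
$\fa$ is accretive.

\begin{thm} \label{main}
Let $\Omega \subset \R^d$ be a bounded Lipschitz domain and let
$c_{kl}, b_k, c_k, a_0, a_k \in L_\infty(\Omega,\R)$, with $(c_{kl})$ elliptic.
Suppose that $\fa$ is $\Tr$-elliptic. Then so is $\fa_\va$, and
\[
 |S_\va(t) \varphi| \le S(t) |\varphi|
\]
for all $t \ge 0$ and $\varphi \in L_2(\Gamma)$.
\end{thm}

\begin{proof}
The form $\fa_\va$ is $\Tr$-elliptic by Lemma~\ref{maxp}(i). Let $t > 0$ and let
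$n$ be so large that $\fa^\lambda$ is coercive for $\lambda = n/t$. Taking traces
in Proposition~\ref{robin} below and using (\ref{resolvent}), we see that
\[
 |\varphi| \le \psi
 \quad \text{implies} \quad
 \big| (I + \tfrac{t}{n} \, \cn(\va))^{-1} \varphi \big|
 \le (I + \tfrac{t}{n} \, \cn)^{-1} \psi .
\]
Apply this $n$ times, starting with $\psi = |\varphi|$, and use (\ref{euler}).
\end{proof}

It remains to compare the two Robin problems.

\begin{prop} \label{robin}
Let $\lambda \ge 0$ be such that $\fa^\lambda$ is coercive, and let
$\varphi,\psi \in L_2(\Gamma)$ with $|\varphi| \le \psi$. Suppose that
$u,v \in V$ satisfy
\[
 \fa^\lambda_\va(u,w) = (\varphi,\Tr w)_\Gamma
 \quad \text{and} \quad
 \fa^\lambda(v,w) = (\psi,\Tr w)_\Gamma
\]
for all $w \in V$. Then $|u| \le v$ almost everywhere on $\Omega$.
\end{prop}

\begin{proof}
The function $v$ is real, since $\bar v$ solves the same problem. Moreover,
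$\fa^\lambda(-v,w) \le 0$ for all $w \ge 0$, so $v \ge 0$ by
Lemma~\ref{maxp}(ii).

Let $\eps \in (0,1]$ and put
\[
 \eta = (|u| - v)^+
 \quad \text{and} \quad
 h_\eps = \frac{\eta}{|u| + \eps} .
\]
Then $0 \le h_\eps \le 1$, because $v \ge 0$. By the quotient rule,
\[
 (|u| + \eps) \, |\nabla h_\eps|
 = \big| \nabla \eta - h_\eps \nabla |u| \big|
 \le |\nabla \eta| + |\nabla u| \in L_2(\Omega) .
\]
This estimate shows that $h_\eps \in V$, that $h_\eps u \in V$, and that
$\eps h_\eps$ is bounded in $V$. Since $\eps h_\eps \to 0$ uniformly as
$\eps \downarrow 0$, it follows that $h_\eps |u| = \eta - \eps h_\eps \to \eta$
weakly in $V$.

Now Lemma~\ref{kato} and the two equations give
\[
 \fa^\lambda(|u|, h_\eps |u|)
 \le \RRe \big( \varphi, \Tr(h_\eps u) \big)_\Gamma
 \le \big( \psi, \Tr(h_\eps |u|) \big)_\Gamma
 = \fa^\lambda(v, h_\eps |u|) .
\]
In the limit, $\fa^\lambda(|u| - v, \eta) \le 0$. Hence $|u| \le v$ by
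Lemma~\ref{maxp}(ii).
\end{proof}

\section{Some consequences} \label{Scons}

The proof of Theorem~\ref{main} is complete, and we end with two by-products.
First, now that accretivity has been dropped, the hypothesis can be checked on
$W^{1,2}_0(\Omega)$. The compactness argument for this is standard; compare
\cite{AE} Section~4.4.

\begin{cor} \label{dirichlet}
Suppose that $\RRe \fa(u,u) > 0$ for all
$u \in W^{1,2}_0(\Omega) \setminus \{0\}$. Then the conclusions of
Theorem~\ref{main} hold. In particular, $S$ is positive.
\end{cor}

\begin{proof}
Suppose that $\fa$ is not $\Tr$-elliptic. Then there are $u_n \in V$ with
$\|u_n\|_V = 1$ and
$\RRe \fa(u_n,u_n) + n \, \|\Tr u_n\|_{L_2(\Gamma)}^2 \le 1/n$. Along a
subsequence, $u_n \to u$ weakly in $V$ and strongly in $L_2(\Omega)$. Since
$\Tr u_n \to 0$, one has $u \in W^{1,2}_0(\Omega)$. By (\ref{garding}) with
$\va = 0$ one has $K \|u\|_{L_2(\Omega)}^2 \ge \mu/2$, so $u \ne 0$. The left
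hand side of (\ref{garding}) is the square of an equivalent norm on $V$, hence
weakly lower semicontinuous. Therefore $\RRe \fa(u,u) \le 0$, a contradiction.
\end{proof}

For symmetric forms the positivity of $S$ is in \cite{EO} Section~4. Abreu and
Capelato (\cite{AC} Theorem~1.1) obtained it for symmetric $C$ and divergence
free tangential $C^1$ vector fields $b$ and $c$, under a smallness condition.
They also point out that accretivity can be removed from the invariance
criterion of \cite{AE}.

Secondly, the same test function proves the abstract transference result,
\cite{EO} Theorem~5.1. Let $\widetilde X$ and $X$ be $\sigma$-finite measure
spaces. For $k \in \{1,2\}$ let $\fb_k$ be a continuous, accretive and
quasi-coercive form on a Hilbert space $V_k$ that is densely and continuously
embedded in $L_2(\widetilde X)$. Let $j_k \colon V_k \to L_2(X)$ be bounded with
dense range, and assume that
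$\fb_k^\lambda = \fb_k + \lambda \, (j_k \,\cdot\,, j_k \,\cdot\,)_{L_2(X)}$ is
coercive for large $\lambda$. Suppose that on $L_2(\widetilde X)$ the semigroup
of $\fb_1$ is dominated by that of $\fb_2$. By \cite{Ouh2} Theorems~2.6
and~2.21, this hypothesis has the following consequences for the forms.
\begin{itemize}
\item[(I)]
If $w \in V_2$ and $f = \RRe w$, then $f, f^+ \in V_2$ and
$\fb_2(f^+,f^+) \le \fb_2(f,f^+)$. The form $\fb_2$ is real on real functions.
\item[(II)]
If $u \in V_1$, then $|u| \in V_2$. If also $\eta \in V_2$ and
$0 \le \eta \le |u|$, then $\eta \sgn u \in V_1$ and
$\fb_2(|u|,\eta) \le \RRe \fb_1(u,\eta \sgn u)$.
\end{itemize}

\begin{prop}
In this setting, suppose that $j_2$ commutes with taking real and positive
parts, and that $j_2 |u| = |j_1 u|$ and
$j_1(\eta \sgn u) = (j_2 \eta) \sgn(j_1 u)$ for all $u$ and $\eta$ as in
{\rm (II)}. Then on $L_2(X)$ the semigroup associated with $(\fb_1,j_1)$ is
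dominated by the semigroup associated with $(\fb_2,j_2)$.
\end{prop}

\begin{proof}
By the assumptions on $j_1$ and $j_2$, properties (I) and (II) also hold for the
forms $\fb_k^\lambda$. Let $\lambda$ be large. Then (I) gives
Lemma~\ref{maxp}(ii) for $\fb_2^\lambda$. Given $|\varphi| \le \psi$ in $L_2(X)$,
solve $\fb_1^\lambda(u,\cdot) = (\varphi, j_1 \,\cdot\,)$ and
$\fb_2^\lambda(v,\cdot) = (\psi, j_2 \,\cdot\,)$. As in Proposition~\ref{robin},
$v$ is real and $v \ge 0$. So (II) applies to $\eta = (|u|-v)^+$ and gives
\[
 \fb_2^\lambda(|u|,\eta)
 \le \RRe \big( \varphi, (j_2 \eta) \sgn(j_1 u) \big)
 \le (\psi, j_2 \eta)
 = \fb_2^\lambda(v,\eta) .
\]
Hence $|u| \le v$, and therefore $|j_1 u| = j_2 |u| \le j_2 v$. This is the
inequality between the resolvents. Iteration and Euler's formula finish the
proof.
\end{proof}

\end{document}
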